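\documentclass[a4paper, 12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\title{A Short Proof of the Minimum Degree Bound \\ for Rainbow Connection Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
The {\em rainbow connection number} $rc(G)$ is the least number of edge colours that allows any two vertices of a connected graph $G$ to be joined by a path with no repeated colour. Chandran, Das, Rajendraprasad and Varma proved that $rc(G) \leq 3n/(\delta+1) + 3$ when $G$ has $n$ vertices and minimum degree $\delta$. We give a self-contained proof of less than a page, which yields $3n/(\delta+1) + 2$. One extremal choice replaces their two-stage construction of a two-step dominating set. The same choice excludes the vertices for which their colouring needed an auxiliary graph.

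A separate argument with the same extremal set shows that in fact $rc(G) < 3n/(\delta+1)$. This answers a question of Schiermeyer with no additive error.
\end{abstract}

\noindent {\bf Keywords:} rainbow connection number, minimum degree, connected two-step dominating set, extremal choice.

\section{Introduction}

Suppose that the edges of a connected graph $G$ are coloured. A path is {\em rainbow} if no colour appears on it twice, and the colouring is a {\em rainbow colouring} if any two vertices are the ends of a rainbow path. The {\em rainbow connection number} $rc(G)$ is the least number of colours in a rainbow colouring. It is at least the diameter of $G$. It is at most $n-1$ for a graph on $n$ vertices, as one sees by giving distinct colours to the edges of a spanning tree.

The parameter is due to \citet{chartrand}. Its dependence on the minimum degree $\delta$ was first studied by \citet{caro}, who proved a bound of order $n \ln \delta/\delta$ and conjectured that $rc(G) < 3n/4$ when $\delta \geq 3$. \citet{schiermeyer} proved the conjecture and asked whether $rc(G) \leq 3n/(\delta+1)$ in general. \citet{ky} obtained $rc(G) < 20n/\delta$. Then \citet{cdrv} proved
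\begin{equation}
\label{eq:cdrv}
rc(G) \leq \frac{3n}{\delta+1} + 3,
\end{equation}
in which the coefficient of $n$ is optimal. See \citet{survey} for a survey. The degree-sum version of \citet{dongli} follows the proof of \eqref{eq:cdrv} and quotes its colouring step. We know of no simpler earlier proof of \eqref{eq:cdrv}, and of no earlier improvement of its additive constant for general $\delta$.

Like \citet{ky} and \citet{cdrv}, we rainbow colour a small connected set $D$ that is within distance two of every vertex, and spend a constant number of colours on the other edges. The delicate part of the colouring in \citet{cdrv} concerns vertices that have one neighbour in $D$ and all their other neighbours at distance two from $D$. Our observation is that such vertices need not occur. If $D$ maximises the number of vertices it dominates, less a price of $(\delta+1)/3$ for each of its members, then a single inequality excludes them and also gives the other domination properties we need (Theorem~\ref{thm:size}). The colouring can then be written down directly (Theorem~\ref{thm:five}), and \eqref{eq:cdrv} follows with a colour to spare (Theorem~\ref{thm:main}).

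That proof occupies Sections~\ref{sec:five} and~\ref{sec:size} and quotes no other result. Sections~\ref{sec:four} and~\ref{sec:strict} serve only to remove the additive constant (Theorem~\ref{thm:strict}).

\subsection{Preliminaries}

Graphs are finite and simple. Throughout, $G$ is a connected graph with $n$ vertices and minimum degree $\delta$. Table~\ref{tab:notation} lists our notation. Note that $|N[v]| \geq 3t$ for every vertex $v$.

\begin{table}[ht]
\centering
\caption{Notation for a vertex $v$ and a vertex set $S$ of $G$.}
\label{tab:notation}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
$G[S]$ & The subgraph induced by $S$ \\
$N[S]$ & The vertices that lie in $S$ or have a neighbour in $S$ \\
$N[v]$ & $N[\{v\}]$ \\
$t$    & $(\delta+1)/3$ \\
\hline
\end{tabular}
\end{table}

\begin{defn}
A vertex set $D$ is {\em connected} if it is non-empty and $G[D]$ is connected.
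\end{defn}

\begin{defn}
Given an edge colouring and a vertex set $D$, a {\em route} of a vertex $v$ is a rainbow path from $v$ to $D$ that meets $D$ only in its last vertex. A vertex of $D$ has a route with no edges.
\end{defn}

\section{Our Results}
\label{sec:results}

The proof of \eqref{eq:cdrv} consists of a colouring step and a counting step, linked by the following property.

\begin{defn}[Firm set]
A connected set $D$ is {\em firm} if every vertex outside $D$ has at least two neighbours in $N[D]$.
\end{defn}

\begin{thm}
\label{thm:five}
Every firm set $D$ satisfies $rc(G) \leq rc(G[D]) + 5$.
\end{thm}

See Section~\ref{sec:five} for the proof.

\begin{thm}
\label{thm:size}
If $\delta \geq 2$, then $G$ has a firm set of size at most $\frac{3n}{\delta+1} - 2$.
\end{thm}

See Section~\ref{sec:size} for the proof. Together these give the theorem of \citet{cdrv}, with $2$ in place of $3$.

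\begin{thm}
\label{thm:main}
Every connected graph $G$ with $n$ vertices and minimum degree $\delta$ satisfies
$$ rc(G) \leq \frac{3n}{\delta+1} + 2. $$
For each $\delta \geq 2$, infinitely many such graphs have $rc(G) \geq \frac{3(n-2)}{\delta+1} - 1$.
\end{thm}
\begin{proof}
For $\delta \leq 1$, use $rc(G) \leq n-1$. Otherwise apply Theorem~\ref{thm:five} to the set $D$ of Theorem~\ref{thm:size}, and use $rc(G[D]) \leq |D|-1$. Example~\ref{ex:chain} gives the lower bound.
\end{proof}

\begin{rem}
\citet{cdrv} require two neighbours in $N[D]$ only of the vertices outside $N[D]$. They find such a set by two greedy procedures, each with its own count. To colour the graph they build an auxiliary graph on $N[D] \setminus D$, take a spanning forest of it, divide the vertices outside $D$ into five classes, and check a six-colour scheme on pairs of classes. Their colouring theorem applies to more sets than Theorem~\ref{thm:five} does. Theorem~\ref{thm:size} shows that \eqref{eq:cdrv} does not need this generality.
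\end{rem}

\begin{rem}
Several ingredients are borrowed. Enlarging $D$ along a shortest path, and paying with newly dominated vertices, comes from \citet{cdrv}. Colours $1,2,3$ in Section~\ref{sec:five} are a variant of their colouring around a connected dominating set, with a maximal independent set in place of a spanning forest. The use of two more colours for vertices with two neighbours in an already coloured part appears there and in \citet{caro}. Our contribution is the extremal choice of $D$, together with the fact that it gives firmness at no cost in size.
\end{rem}

To go further, we save a colour when $N[D]$ is nearly the whole graph.

\begin{thm}
\label{thm:four}
If $\delta \geq 3$ and $D$ is a connected set with $n - |N[D]| \leq 2t$, then $rc(G) \leq rc(G[D]) + 4$.
\end{thm}

\begin{thm}
\label{thm:strict}
Every connected graph $G$ with $n$ vertices and minimum degree $\delta$ satisfies
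$$ rc(G) < \frac{3n}{\delta+1}. $$
\end{thm}

See Sections~\ref{sec:four} and~\ref{sec:strict} for the proofs.

\begin{rem}
\citet{schiermeyer} asked, for each $k \geq 2$, for the least $c_k$ such that $rc(G) \leq c_k n$ whenever $\delta \geq k$. Theorem~\ref{thm:strict} and Example~\ref{ex:chain} show that $c_k = 3/(k+1)$, the value he proposed. Theorem~\ref{thm:strict} also contains his bound $rc(G) < 3n/4$ for $\delta \geq 3$.
\end{rem}

\section{Proofs}

When colouring around a connected set $D$, we write $A = N[D] \setminus D$ and $B = V(G) \setminus N[D]$. We always rainbow colour $G[D]$ with $rc(G[D])$ colours that are used nowhere else, and number the additional colours $1, 2, \ldots$. If two vertices have routes with no common colour, then these routes and a rainbow path in $G[D]$ form a walk with no repeated colour. Such a walk contains a rainbow path between its ends.

\subsection{Proof of Theorem \ref{thm:five}}
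\label{sec:five}

{\em Statement.} Every firm set $D$ satisfies $rc(G) \leq rc(G[D]) + 5$.

\begin{proof}
Let $X$ be a maximal independent set of $G[A]$. Give colour $1$ to one edge from each vertex of $X$ to $D$, colour $2$ to all other edges between $A$ and $D$, and colour $3$ to the edges inside $A$. By firmness, each vertex of $B$ has at least two edges to $A$. Give one of them colour $4$. All remaining edges get colour $5$.

Each $a \in A$ has a route with colours in $\{1,3\}$, because $a$ lies in $X$ or has a neighbour in $X$. It also has a route with colours in $\{2,3\}$. Indeed, if $a$ has no edge of colour $2$, then $a$ lies in $X$ and has only one neighbour in $D$. By firmness it has a neighbour in $A$, which is outside $X$ and so has an edge of colour $2$.

Let $u, v \in N[D]$. Then $u$ has a route with at most one edge, coloured $1$ or $2$, and $v$ has a route avoiding that colour. So a rainbow path without colours $4$ and $5$ joins $u$ to $v$. For an arbitrary pair $u,v$, first step from $u$ into $A$ by colour $4$ if $u \in B$, and from $v$ into $A$ by colour $5$ if $v \in B$.
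\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}
\label{sec:size}

{\em Statement.} If $\delta \geq 2$, then $G$ has a firm set of size at most $n/t - 2$.

\begin{proof}
Among the connected sets $S$ that maximise
$$ f(S) = |N[S]| - t|S|, $$
let $D$ be a largest one. Comparison with a single vertex gives
\begin{equation}
\label{eq:size}
2t \leq f(D) \leq n - t|D|,
\end{equation}
so $|D| \leq n/t - 2$.

Let $v$ be at distance $j \in \{1,2,3\}$ from $D$. Adding to $D$ the $j$ new vertices of a shortest path to $v$ keeps it connected, and so strictly decreases $f$. Hence $|N[v] \setminus N[D]| < jt$. Since $|N[v]| \geq 3t$ and $t \geq 1$,
$$ |N[v] \cap N[D]| > (3-j)t \geq 3-j. $$
For $j=3$ this is impossible, as the left side is $0$. So every vertex is within distance two of $D$. For $j=2$ the intersection has at least two vertices, and $v$ is not among them. For $j=1$ it has at least three. In both cases $v$ has two neighbours in $N[D]$.
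\end{proof}

\subsubsection*{Tight Examples}

The following construction is from \citet{caro}; see also \citet{eppt}.

\begin{example}
\label{ex:chain}
Let $\delta, \ell \geq 2$. Take disjoint cliques $Q_1, \ldots, Q_\ell$, where $Q_1$ and $Q_\ell$ have $\delta+2$ vertices and the others have $\delta+1$. Delete one edge $x_iy_i$ from each $Q_i$, and add the edges $y_ix_{i+1}$ for $i < \ell$. The resulting graph is connected, has minimum degree $\delta$, and has $n = \ell(\delta+1)+2$ vertices. A path from $x_1$ to $y_\ell$ uses all $\ell-1$ added edges and at least two edges in each $Q_i$. Hence $rc(G) \geq 3\ell - 1 = \frac{3(n-2)}{\delta+1} - 1$.
\end{example}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Proof of Theorem \ref{thm:four}}
\label{sec:four}

{\em Statement.} If $\delta \geq 3$ and $D$ is a connected set with $|B| \leq 2t$, then $rc(G) \leq rc(G[D]) + 4$.

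\begin{proof}
Put $d = \delta + 1 - |B|$. Then $d \geq t > 1$, so $d \geq 2$ and $|B| \leq 2d$. Every vertex of $B$ has at least $d$ neighbours in $A$. Let $B'$ consist of the vertices of $B$ that are non-adjacent to some other vertex of $B$. These have at least $d+1$ neighbours in $A$.

Given a partition $A = X \cup Y$, with empty parts allowed, call a vertex of $B$ {\em split} if it has neighbours in both parts. Some partition splits every vertex of $B'$, by the first moment argument of \citet{erdos}. Indeed, under a uniformly random partition the number of unsplit vertices of $B'$ has mean at most $2d \cdot 2^{-d} \leq 1$. If $B' \neq \emptyset$, this number equals $|B'| \geq 2$ when $X = A$, so it must be $0$ for some other partition.

Among the partitions that split all of $B'$, choose one that maximises the number of split vertices plus the number of edges between $X$ and $Y$. Then each $a \in A$
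\begin{enumerate}
\item[(i)] has a split neighbour, or
\item[(ii)] has a neighbour in the other part, or
\item[(iii)] has all its neighbours in $D$.
\end{enumerate}
To see this, suppose that (i) and (ii) fail, and move $a$ to the other part. No split vertex or crossing edge is lost. Every edge from $a$ to $A$ becomes a crossing edge, and every neighbour of $a$ in $B$ becomes split, since $d \geq 2$. So maximality forces (iii).

Colour the edges from $X$ to $D$ with $1$ and those from $Y$ to $D$ with $2$, except that at each vertex satisfying (iii) we use both $1$ and $2$. Colour the edges inside $A$ with $3$ and those inside $B$ with $1$. At a split vertex, colour the edges to $X$ with $3$ and those to $Y$ with $4$. At an unsplit vertex of $B$, colour the edges to $A$ with $3$ and $4$, using both.

A split vertex has routes coloured $(3,1)$ and $(4,2)$. A vertex of $X$ has a route coloured $(1)$, and another coloured $(3,4,2)$, $(3,2)$ or $(2)$, according as (i), (ii) or (iii) holds. A vertex of $Y$ has a route coloured $(2)$, and another coloured $(4,3,1)$, $(3,1)$ or $(1)$. Consequently:
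\begin{itemize}
\item[$(*)$] For each $i \in \{1,2\}$, every $v \in N[D]$ has a route avoiding $i$. If $v$ has no neighbour in $B$, it has a route avoiding both $i$ and $4$.
\end{itemize}

Let $u,v$ be distinct vertices. If both lie in $N[D]$, take a route of $u$ with at most one edge and apply $(*)$ to $v$. If $u$ is split and $v$ is split or lies in $N[D]$, then $v$ has a route with colours in one of $\{1,3\}$ and $\{2,4\}$, and $u$ has a route with colours in the other.

By symmetry, the remaining case is that $u \in B$ is unsplit. Then $u \notin B'$, so edges of colour $1$ join $u$ to all other vertices of $B$. If $v \in N[B]$, this gives a rainbow path of length at most two from $u$ to $v$. Otherwise take a route of $u$ coloured $(4,i)$, where $i \in \{1,2\}$, and apply $(*)$ to $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}
\label{sec:strict}

{\em Statement.} Every connected graph $G$ satisfies $rc(G) < n/t$.

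\begin{proof}
If $\delta \leq 2$, then $rc(G) \leq n-1 < n/t$. So let $\delta \geq 3$.

If $n \leq 4t$, colour the edges independently and uniformly with two colours, as in \citet{caro}. There are at most $n(n-3t)/2 \leq n^2/8$ non-adjacent pairs, and each has at least $6t - n \geq n/2$ common neighbours. The probability that some such pair has no rainbow path of length two is at most $2^{-n/2}n^2/8$, which is less than $1$ for every $n$. Thus $rc(G) \leq 2 < 3 \leq n/t$.

Now let $n > 4t$, and let $k \geq 4$ be the integer with $k < n/t \leq k+1$. We show that $rc(G) \leq k$. Take $f$ and $D$ from Section~\ref{sec:size}, so that $|D| \leq k-1$. If $|D| \leq k-4$, Theorem~\ref{thm:five} gives $rc(G) \leq |D|+4 \leq k$. Otherwise $|D| = k-3+i$ with $i \in \{0,1,2\}$. Starting from a spanning tree of $G[D]$, delete a leaf $i$ times to obtain a connected set $D'$ of size $k-3 \geq 1$.

Deleting a leaf $u$ whose neighbour in the current tree is $w$ removes from the closed neighbourhood only vertices of $N[u] \setminus N[w]$. Since $f(\{u,w\}) \leq f(D)$,
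$$ |N[u] \setminus N[w]| = f(\{u,w\}) + 2t - |N[w]| \leq f(D) - t. $$
As $n \leq (k+1)t$ and $|N[D]| = f(D) + (k-3+i)t$, it follows that
$$ n - |N[D']| \leq (4-i)t - f(D) + i\bigl(f(D) - t\bigr) = 2t + (i-1)\bigl(f(D) - 2t\bigr). $$
By \eqref{eq:size} we have $f(D) \geq 2t$, with equality when $i=2$, because then $n - t|D| \leq 2t$. So $n - |N[D']| \leq 2t$ for each value of $i$. Theorem~\ref{thm:four} now gives $rc(G) \leq (|D'|-1) + 4 = k$.
\end{proof}

\end{document}
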